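\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathscr G}
\renewcommand{\O}{\mathscr O}
\newcommand{\M}{\mathfrak M}
\newcommand{\Bun}{\mathfrak{Bun}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\phi}{\varphi}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[section]
\newtheorem{Prop}[Thm]{\sc Proposition}
\newtheorem{Lem}[Thm]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title{Hitchin pairs without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the moduli space of Hitchin pairs of rank $r$ on a curve, twisted by a very positive vector bundle of rank $u\ge2$, with no commutativity condition on the Higgs field. The space is irreducible, normal and of the expected dimension if $(u-1)(r-2)<3$. If $(u-1)(r-2)>3$, the number of its components tends to infinity with the twist, and we determine its dimension up to a bounded error. We also find the general fibre of the generalized Hitchin map on the main component, and show that every projective variety appears in some fibre.
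\\ \\
2020 {\it Mathematics Subject Classification}: 14D20, 14H60, 14L30.
\end{abstract}

\maketitle

\section*{Introduction}

A Hitchin pair on a smooth projective curve $X$ of genus $g$ is a vector bundle $E$ with a homomorphism $\phi\colon E\to E\otimes\G$, where $\G$ is a fixed vector bundle. If $\G$ is a line bundle of degree greater than $2g-2$, the picture is classical \cite{Hi,Ni,BNR}. Semistable pairs are unobstructed, and the characteristic polynomial defines a proper map whose general fibre is the Jacobian of a spectral curve.

If $\G$ has rank $u\ge2$, then $\phi$ is locally a $u$-tuple of matrices. Usually these are required to commute, so that spectral curves remain available \cite{GGN}. Schmitt \cite{Sch} showed that this symmetry condition is not needed to construct projective moduli spaces. He replaced the characteristic polynomial by traces of words in the matrices and obtained a proper \emph{generalized Hitchin map}. The deformation theory of such objects is a special case of that of twisted quiver bundles \cite{GK}. It has non-trivial obstruction spaces even when $\G$ is very positive.

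This note asks how much of the classical picture survives for positive $\G$. The answer depends on the sign of
$$
\kappa:=(u-1)(r-2)-3,\qquad r=\rk E .
$$
For $\kappa<0$, the moduli space is irreducible and normal. For $\kappa>0$, increasing the twist creates more and more components, of more and more different dimensions. When $\kappa=0$, both behaviours occur, and on surfaces the number of components is always unbounded. These results form the first section. In the second, we show that the general fibre of the generalized Hitchin map on the main component is just the Jacobian of $X$, unless $r=u=2$, whereas its special fibres can be arbitrarily complicated.

The method is to stratify by the Harder--Narasimhan type of $E$, as in \cite{AB}, and to weigh the codimension of a stratum against the additional Higgs fields it carries. This resembles the estimates in the cusp used in arithmetic invariant theory \cite{BS}. Here it leads to a convex function on a cube, whose maximum can be found exactly.

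The scope of the results is limited. They hold for large twists only. For $\kappa>0$ we do not list all components, the case $\kappa=0$ is settled only in part, and we do not determine the cohomology of these spaces.

\section*{Preliminaries}

The ground field is $\C$. Except in Proposition~\ref{Surf}, we use the following data.
\begin{itemize}
\item $X$ is a smooth connected projective curve of genus $g$.
\item $G$ is a vector bundle of rank $u\ge2$ on $X$.
\item $L$ is a line bundle of degree $\ell>0$, and $\G:=G\otimes L$.
\item $r\ge2$ and $d$ are integers.
\end{itemize}
The symbol $O(1)$ denotes a quantity bounded in terms of $X$, $G$ and $r$. Likewise, ``$\ell$ large'' refers to a bound depending only on these. We write $x_+=\max\{x,0\}$.

\subsection*{\sc Harder--Narasimhan types}
Let $E$ have rank $r$ and degree $d$. Its \emph{type} is the sequence $\mu_1\ge\dots\ge\mu_r$ of the slopes of its Harder--Narasimhan factors, each repeated according to its rank. For $1\le s\le r-1$, put
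$$
t_s:=\mu_s-\mu_{s+1},\qquad p_s:=\mu_1+\dots+\mu_s-sd/r .
$$
We label the type by its vector of \emph{gaps} $t=(t_s)$.

The stack $\Bun$ of such bundles is smooth and irreducible of dimension $r^2(g-1)$. The bundles of type $t$, if there are any, form a locally closed substack of codimension
\begin{equation}\label{codim}
\sum_{\mu_i>\mu_j}(\mu_i-\mu_j+g-1)=\sum_{i<j}(\mu_i-\mu_j)+O(1),
\end{equation}
and the numbers $p_s$ can only increase under specialization \cite{AB,Sh}. Tensor products of semistable bundles are semistable. Hence the slopes of a tensor product are the sums of the slopes of the factors.

\begin{Lem}\label{H1}
We have
$$
h^1(\End E\otimes\G)=u\sum_{i<j}(\mu_i-\mu_j-\ell)_++O(1).
$$
If $h^1(\End E\otimes\G)\ne0$, then $\mu_1-\mu_r\ge\ell-O(1)$.
\end{Lem}

\begin{proof}
Let $W$ be semistable of slope $\nu$. Then $h^1(W)=0$ for $\nu>2g-2$, and $h^1(W)=(g-1-\nu)\rk W$ for $\nu<0$. In the remaining range, twisting down by $2g-1$ points gives $h^1(W)\le3g\rk W$.

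Now let $W$ be arbitrary, with slopes $\nu_k$. Subadditivity bounds $h^1(W)$ from above by the sum of the $h^1$ of its Harder--Narasimhan factors. If $W_{<0}$ is the quotient formed by the factors of negative slope, then $h^1(W)\ge-\chi(W_{<0})$. So $h^1(W)$ differs from $\sum_k(-\nu_k)_+$ by an amount bounded in terms of $g$ and $\rk W$.

Both assertions follow, since the slopes of $\End E\otimes\G$ are $\mu_j-\mu_i+\ell+\gamma_k$, where $\gamma_1,\dots,\gamma_u$ are the slopes of $G$.
\end{proof}

\subsection*{\sc Simple tuples of matrices}
Call a tuple in $M_r(\C)^{u}$ \emph{simple} if it generates the algebra $M_r(\C)$. By Burnside's theorem, this means that it has no invariant subspace other than $0$ and $\C^r$. The tuples preserving some $s$-dimensional subspace form a closed subset of codimension at least $(u-1)s(r-s)$. Thus, simple tuples exist, and
\begin{equation}\label{two}
\text{the non-simple tuples have codimension at least $2$, unless $r=u=2$.}
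\end{equation}
We will use the following simple pair of tridiagonal matrices:
\begin{equation}\label{tri}
\alpha=\sum_i iE_{ii},\qquad \beta=\sum_i(E_{i,i+1}+E_{i+1,i}).
\end{equation}

The traces of all words in a tuple determine its semisimplification. They are polynomials in the traces of the words of length at most $r^2$ \cite{Pr,Ra}.

\section{The moduli spaces}

\subsection*{\sc Definitions}
A pair $(E,\phi\colon E\to E\otimes\G)$ is \emph{(semi)stable} if $\mu(F)\,(\le)\,\mu(E)$ for every subbundle $0\ne F\subsetneq E$ with $\phi(F)\subset F\otimes\G$. We call it \emph{simple at $x\in X$} if the tuple $\phi(x)$ is simple. A pair which is simple at one point has no such subbundles, so it is stable.

Let $\M$ be the stack of semistable pairs of rank $r$ and degree $d$, and let $M=M(r,d)$ be its moduli space. The latter is the open part $\{\varepsilon\ne0\}$ of the projective moduli space of triples $(E,\varepsilon,\phi)$ in \cite{Sch}. It is dense there, because $(E,0,\phi)$ is a limit of the triples $(E,\varepsilon,\phi)$. Statements about components and dimension therefore apply to the projective space as well. The \emph{expected dimension} of $\M$ is
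$$
v:=\chi(\End E\otimes\G)-\chi(\End E)=r^2\bigl(\deg\G+(u-1)(1-g)\bigr).
$$
Stable pairs have only scalar automorphisms, so the expected dimension of $M$ is $v+1$.

Let $\M^\circ\subset\M$ be the open substack on which $H^1(\End E\otimes\G)=0$. It is open in a vector bundle over an open substack of $\Bun$. For large $\ell$ it contains stable pairs. Indeed, if $E$ is a sum of line bundles whose degrees differ by at most one, then $\End E\otimes\G$ is globally generated with vanishing $H^1$, and we may prescribe a simple value of $\phi$ at one point. Hence $\M^\circ$ is smooth and irreducible of dimension $v$. Its closure is the \emph{main component}.

\subsection*{\sc The main result}

\begin{Thm}\label{Main}
There is a constant $c>0$, depending only on $X$, $G$ and $r$, such that the following holds for large $\ell$ and every $d$.

{\rm i)} Suppose $\kappa<0$, that is, $r=2$ or $(r,u)\in\{(3,2),(3,3),(4,2)\}$. Then $\M$ is an irreducible normal local complete intersection of dimension $v$. Its singular locus has codimension at least $\ell/(r-1)-O(1)$. The space $M$ is irreducible and normal of dimension $v+1$.

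{\rm ii)} Suppose $\kappa>0$. Then
$$
\dim M=v+\frac{\kappa\,r(r-1)}{6}\,\ell+O(1).
$$
The stable locus of $M$ has at least $c\ell$ irreducible components of pairwise different dimensions. If $u\ge3$, it has at least $c\ell^{r-1}$ irreducible components.

{\rm iii)} Suppose $\kappa=0$, that is, $(r,u)\in\{(3,4),(5,2)\}$, and let $G$ be trivial. Then $M$ is irreducible if $g=0$ and reducible if $g\ge2$.
\end{Thm}

\subsection*{\sc Proof of Theorem~\ref{Main}}
Throughout, $\ell$ is assumed to be large.

\subsubsection*{Boundedness}
The first step is Nitsure's argument \cite{Ni}.

\begin{Lem}\label{Gaps}
If $(E,\phi)$ is semistable, then $t_s\le\ell+\mu_{\max}(G)$ for all $s$.
\end{Lem}

\begin{proof}
Suppose $t_s>0$, and let $F$ be the member of rank $s$ of the Harder--Narasimhan filtration. Since $\mu(F)>\mu(E)$, the map $F\to(E/F)\otimes\G$ is not zero. Hence $\mu_s\le\mu_{s+1}+\mu_{\max}(\G)$.
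\end{proof}

In particular, only finitely many types occur, and $t/\ell$ lies within $O(1)/\ell$ of the cube $Q:=[0,1]^{r-1}$.

\subsubsection*{The local equations}
Locally on $\Bun$, the cohomology of $\End E\otimes\G$ is computed, compatibly with base change, by a map $K^0\to K^1$ of vector bundles. The stack of all pairs is the zero locus of the induced section of $K^1$ on the total space of $K^0$. This gives the following.

\begin{Lem}\label{Lower}
Every irreducible component of $\M$ has dimension at least $v$. If $\dim\M=v$, then $\M$ is a local complete intersection.
\end{Lem}

\subsubsection*{The dimensions of the strata}
For $x\in\mathbb R^{r-1}$ and $i<j$, put $x_{ij}:=x_i+\dots+x_{j-1}$, and define
$$
e(x):=\sum_{1\le i<j\le r}\bigl(u\,(x_{ij}-1)_+-x_{ij}\bigr).
$$
This function is convex and Lipschitz. Let $\M_t\subset\M$ be the substack on which $E$ has type $t$.

\begin{Prop}\label{Strata}
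{\rm i)} For every type $t$, we have $\dim\M_t\le v+\ell\,e(t/\ell)+O(1)$.

{\rm ii)} There is a constant $C\ge0$, depending only on $X$ and $G$, with the following property. If all $\mu_i$ are integers and $\ell/2\le t_s\le\ell-C$ for all $s$, then the stable locus of $\M_t$ is non-empty and has dimension $v+\ell\,e(t/\ell)+O(1)$.
\end{Prop}

\begin{proof}
The fibre of the stack of all pairs over $E$ is a vector space of dimension $\chi(\End E\otimes\G)+h^1(\End E\otimes\G)$. By \eqref{codim} and Lemma~\ref{H1}, the stack of all pairs of type $t$ has dimension $v+\ell\,e(t/\ell)+O(1)$, if it is non-empty. This proves i).

For ii), it suffices to find a stable $\phi$ on every $E$ of type $t$, since stability is open. The gaps exceed $2g-2$, so $E=L_1\oplus\dots\oplus L_r$ with $\deg L_i=\mu_i$. Take $C\ge2g-\mu_{\min}(G)$. Then $L_i^{-1}\otimes L_j\otimes\G$ is globally generated for $|i-j|\le1$. At a given point, we may therefore prescribe the value $(\alpha,\beta,0,\dots,0)$ from \eqref{tri}.
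\end{proof}

\subsubsection*{The maximum on the cube}
Write $\one=(1,\dots,1)$.

\begin{Lem}\label{Cube}
We have $e(0)=0$ and $e(\one)=\kappa\,r(r-1)/6$. Every other vertex $x$ of $Q$ satisfies $e(x)\le e(\one)$, and the inequality is strict unless $(r,u)=(3,2)$.
\end{Lem}

\begin{proof}
Let $x$ be the indicator vector of a non-empty set $S\subset\{1,\dots,r-1\}$. The set $S$ cuts $\{1,\dots,r\}$ into blocks of sizes $b_1,\dots,b_m\le r-1$. A pair $i<j$ in one block contributes $0$ to $e(x)$, and any other pair contributes $(u-1)x_{ij}-u$. Hence
$$
e(x)=(u-1)\sum_{s\in S}s(r-s)-u\binom r2+u\sum_k\binom{b_k}2 .
$$
For $x=\one$, this equals $(u-1)\binom{r+1}3-u\binom r2=\kappa\,r(r-1)/6$.

A block $\{a+1,\dots,a+b\}$ contributes
$$
(u-1)\sum_{s=a+1}^{a+b-1}s(r-s)-u\binom b2
$$
to $e(\one)-e(x)$. The sum is concave in $a$ and invariant under $a\mapsto r-b-a$. So it is smallest at $a=0$, where it equals
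$$
\binom b2\Bigl(r-\frac{2b-1}3\Bigr)\ \ge\ \binom b2\Bigl(\frac r3+1\Bigr).
$$
The contribution of the block is thus at least $\binom b2\bigl((u-1)r/3-1\bigr)$. If $x\ne\one$, then $r\ge3$ and some block has $b\ge2$. The assertion follows.
\end{proof}

Every $x\in Q$ is the average, over $0<\lambda<1$, of the indicator vectors $x^\lambda$ of the sets $\{s\mid x_s>\lambda\}$. Convexity gives
\begin{equation}\label{conv}
e(x)\le\int_0^1e(x^\lambda)\,d\lambda .
\end{equation}

\subsubsection*{The case $\kappa<0$}
Here $e(\one)$ is a negative integer. Lemma~\ref{Cube} and \eqref{conv} yield $e(x)\le-\max_sx_s$ on $Q$. By Lemma~\ref{Gaps} and Proposition~\ref{Strata},
$$
\dim\M_t\le v-\max_st_s+O(1).
$$
A pair outside $\M^\circ$ has $\max_st_s\ge\ell/(r-1)-O(1)$, by Lemma~\ref{H1}. Therefore
$$
\dim(\M\setminus\M^\circ)\le v-\frac{\ell}{r-1}+O(1).
$$
By Lemma~\ref{Lower}, $\M^\circ$ is dense and $\M$ is a local complete intersection. Since $\M^\circ$ is smooth, we obtain the bound on the singular locus, and Serre's criterion shows that $\M$ is normal. Irreducibility and normality pass to the good quotient $M$. This proves i).

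\subsubsection*{The case $\kappa>0$}
Now $r\ge3$. By Lemma~\ref{Cube} and \eqref{conv}, the maximum of $e$ on $Q$ is attained at $\one$ and nowhere else. So $\dim\M\le v+\ell\,e(\one)+O(1)$. The same bound holds for $M$, because a polystable pair has an automorphism group of dimension at most $r^2$.

A vector $t$ of positive integers is the type of a sum of line bundles of total degree $d$ exactly when
\begin{equation}\label{cong}
\sum_s s\,t_s\equiv d\pmod r .
\end{equation}
This can be arranged by changing $t_1$ by less than $r$. Hence there is a type $t^0$ as in Proposition~\ref{Strata}~ii) with $t^0_s=\ell-O(1)$ for all $s$. This proves the dimension formula.

Choose $\eta>0$ such that $x\in Q$ and $e(x)\ge e(\one)-2\eta$ imply $x_s\ge3/4$ for all $s$. Call a type \emph{admissible} if it is as in Proposition~\ref{Strata}~ii) and $e(t/\ell)\ge e(\one)-\eta$.

The function $e$ is affine on $[1/2,1]^{r-1}$. We have $\sum_{i<j}(\mu_i-\mu_j)=2\sum_sp_s$ and $\sum_st_s=p_1+p_{r-1}$. Thus, for $t/\ell$ in this region,
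\begin{equation}\label{aff}
\ell\,e(t/\ell)=2(u-1)\sum_sp_s-u(p_1+p_{r-1})-u\binom{r-1}2\ell .
\end{equation}
The coefficient of each $p_s$ is $u-2$ or $2u-2$. It is non-negative, and positive if $u\ge3$.

For admissible $t$, choose an irreducible component $Z_t$ of the stable locus of $\M$ which contains a top-dimensional component of the stable locus of $\M_t$. Let $t'$ be the type at the generic point of $Z_t$. Then $p'_s\le p_s$ for all $s$, and Proposition~\ref{Strata} gives
\begin{equation}\label{sand}
\ell\,e(t/\ell)-O(1)\ \le\ \dim Z_t-v\ \le\ \ell\,e(t'/\ell)+O(1).
\end{equation}
By the choice of $\eta$ and Lemma~\ref{Gaps}, $t'/\ell$ is within $O(1)/\ell$ of $[3/4,1]^{r-1}$. So \eqref{aff} holds for $t'$ up to $O(1)$. Since $p'_s\le p_s$, we get $\ell\,e(t'/\ell)\le\ell\,e(t/\ell)+O(1)$, and hence
\begin{equation}\label{dimZ}
\dim Z_t=v+\ell\,e(t/\ell)+O(1).
\end{equation}

There is a $c'>0$ such that the types $t^k:=t^0-(kr,0,\dots,0)$ are admissible for $0\le k\le c'\ell$. Passing from $t^k$ to $t^{k+1}$ lowers $\ell\,e(t/\ell)$ by
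$$
r\bigl((u-1)(r-1)-u\bigr)=r(\kappa+2)>0 .
$$
By \eqref{dimZ}, the components $Z_{t^k}$ have at least $c\ell$ different dimensions.

Finally, let $u\ge3$. All coefficients in \eqref{aff} are then positive, so \eqref{sand} forces $p_s-p'_s=O(1)$ for all $s$. A given component can therefore equal $Z_t$ for only $O(1)$ types $t$. The admissible types are the points satisfying \eqref{cong} in a region which contains a cube of side proportional to $\ell$. This gives $c\ell^{r-1}$ components and proves ii).

\subsubsection*{The case $\kappa=0$}
Here $\G=L^{\oplus u}$. Put
$$
a:=u\binom{r-1}2-\binom r2 .
$$
Then $a=1$ for $(r,u)=(3,4)$, and $a=2$ for $(r,u)=(5,2)$.

By Lemma~\ref{Cube} and \eqref{conv}, we have $e\le0$ on $Q$, and $e$ can vanish only on the segment from $0$ to $\one$. On that segment it is convex, and negative at points close to but different from $0$. So its only zeros in $Q$ are $0$ and $\one$.

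Let $g=0$. A type is then a single bundle, and
\begin{equation}\label{P1}
\dim\M_t-v\le\sum_{i<j}\bigl(u(\mu_i-\mu_j-\ell-1)_+-(\mu_i-\mu_j-1)_+\bigr).
\end{equation}
Suppose that $\M_t$ lies outside $\M^\circ$ and has dimension at least $v$. Then $t/\ell\in Q$ is bounded away from $0$, and $e(t/\ell)\ge-O(1)/\ell$. Hence $t_s\ge3\ell/4$ for all $s$. In this range, the right-hand side of \eqref{P1} equals $\ell\,e(t/\ell)-a<0$, a contradiction. By Lemma~\ref{Lower}, $\M$ is irreducible.

Let $g\ge2$. By \eqref{cong}, there is a type whose gaps all equal $\ell$, except for at most one gap $t_k=\ell-1$. Consider the bundles $E=\bigoplus L_i$ of this type with $L_s^{-1}L_{s+1}L\cong\O_X$ for all $s$, except that $L_k^{-1}L_{k+1}L\cong\O_X(x)$ for a variable point $x$. Prescribing the value \eqref{tri} at a point other than $x$, we see that the general $\phi$ on each of them is stable.

If there is no exceptional gap, these bundles depend on $g$ parameters. The resulting family of stable pairs has dimension
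$$
v+g+h^1(\End E\otimes\G)-h^1(\End E)=v+(r-1)(u-1)g+a(g-1).
$$
An exceptional gap adds one parameter, lowers $h^1(\End E\otimes\G)$ by $uk(r-k)$, and lowers $h^1(\End E)$ by $k(r-k)$. The dimension changes by $1-(u-1)k(r-k)\ge-5$. So it is at least $v+7g-6$ for $(r,u)=(3,4)$, and at least $v+6g-7$ for $(r,u)=(5,2)$. Both exceed $v$, so the family is not contained in the main component. This proves iii). \qed

\subsection*{\sc A variation: surfaces}
On a surface there is no analogue of the range $\kappa<0$. The reason is that the stack of torsion free sheaves already has infinitely many components; for ruled surfaces, compare \cite{Wa}.

\begin{Prop}\label{Surf}
Let $X$ be a smooth projective surface with an ample divisor $H$, and let $G$ be a vector bundle of rank at least $2$. Let $P$ be the Hilbert polynomial of a torsion free sheaf of rank $r\ge2$. Then the number of irreducible components of the moduli space of stable pairs with Hilbert polynomial $P$, twisted by $G(\ell H)$, tends to infinity with $\ell$.
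\end{Prop}

\begin{proof}
Let $N$ be the determinant of the given sheaf. For $k\gg0$, put $F=\O_X(kH)\oplus\O_X^{r-2}$ and $B=N(-kH)$. Consider the extensions
$$
0\to F\to E\to B\otimes I_W\to0,
$$
where $W$ is a finite subscheme. They have Hilbert polynomial $P$ for a suitable length $n=k^2H^2+O(k)$ of $W$. The subsheaf $F$ belongs to the Harder--Narasimhan filtration of $E$. So these sheaves form a substack of dimension at least
\begin{align*}
2n-\chi(B\otimes I_W,F)-\dim\End(F)-1
&=(r+1)n-rk^2H^2+O(k)\\
&=k^2H^2+O(k).
\end{align*}
Thus the stack $\mathfrak T$ of torsion free sheaves with Hilbert polynomial $P$ has unbounded dimension. It is locally of finite type, so it has infinitely many irreducible components.

Given $m$, choose sheaves $E_1,\dots,E_m$ on different components of $\mathfrak T$, each lying on only one component. For $\ell\gg0$, the sheaves $\mathscr End(E_i)\otimes G(\ell H)$ are globally generated. Each $E_i$ then carries a Higgs field which is simple at a point where $E_i$ is locally free, and this pair is stable. An irreducible family of pairs maps into one component of $\mathfrak T$, so no two of these $m$ pairs lie on a common component.
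\end{proof}

\section{The generalized Hitchin map}

We return to curves. Taking the traces of the iterates $E\to E\otimes\G^{\otimes k}$ of $\phi$ defines a morphism
$$
h\colon M(r,d)\longrightarrow\bigoplus_{k=1}^{r^2}H^0(\G^{\otimes k}).
$$
This is the affine form of the generalized Hitchin map of \cite{Sch}. Its target does not depend on $d$. We regard its fibres as reduced schemes.

\subsection*{\sc The fibres}

\begin{Thm}\label{Fib}
{\rm i)} Let $(r,u)\ne(2,2)$ and let $\ell$ be large. The general pair $(E,\phi)$ of the main component is simple at every point of $X$. For such a pair, $N\mapsto(E\otimes N,\phi\otimes\mathrm{id})$ is a bijective morphism from $\Pic^0X$ onto the fibre of $h$ through $(E,\phi)$. Moreover, $h(E,\phi)$ lies in $h(M(r,d'))$ if and only if $d'\equiv d\pmod r$.

{\rm ii)} For every projective variety $Z$, there are $r$ and $d$ with the following property. For every $X$ and $G$ and all large $\ell$, there is a bijective morphism from $Z\times\Pic^0X$ onto an open and closed subset of a fibre of $h$.
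\end{Thm}

\begin{Rem}
The morphisms in the theorem are proper, hence homeomorphisms in the complex topology. So the rational cohomology of any projective variety is a direct summand of that of some fibre. By i), the traces of a general pair of the main component determine its degree modulo $r$. Nothing of the kind happens for $u=1$, where a smooth spectral curve carries line bundles of all degrees.
\end{Rem}

\subsection*{\sc Proof of Theorem~\ref{Fib}}

\subsubsection*{Orders and lattices}
Let $(E,\phi)$ be simple at some point, and let $\mathscr A\subset\mathscr End(E)$ be the sheaf of $\O_X$-algebras generated by the components of $\phi$. With $K=\C(X)$, we have $\mathscr A_K=\End(E_K)$. By Nakayama's lemma, $\mathscr A_x=\mathscr End(E)_x$ at every point $x$ where the pair is simple.

Let $(E',\phi')$ be a pair of rank $r$ with the same traces. Its generic fibre is a representation of the tensor algebra of $\G_K^\vee$. It has the same character as the absolutely simple representation $E_K$, so the two are isomorphic. Thus $E'$ is an $\mathscr A$-stable lattice in $E_K$. Conversely, each such lattice is a stable pair with the same traces. By Schur's lemma, two lattices give isomorphic pairs exactly when they differ by a factor in $K^*$.

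If $\mathscr A_x=\mathscr End(E)_x$, then the only $\mathscr A_x$-stable lattices at $x$ are the multiples of $E_x$ by powers of a uniformizer.

\subsubsection*{The general fibre}
Since $X$ is proper, being simple at every point is an open condition. Choose $E$ such that $\End E\otimes\G$ is globally generated with vanishing $H^1$. By \eqref{two}, the set of all $(x,\phi)$ such that $\phi$ is not simple at $x$ has codimension at least two in $X\times H^0(\End E\otimes\G)$. It does not dominate the second factor. Hence the condition holds on a dense open part of $\M^\circ$.

For such a pair, the $\mathscr A$-stable lattices are the sheaves $E(D)$, with $D$ a divisor. Two of them give isomorphic pairs exactly when the divisors are linearly equivalent. Since $\deg E(D)=d+r\deg D$, this proves i).

\subsubsection*{An order with two generators}
By Reineke's theorem \cite{Re}, $Z$ is isomorphic to the variety of subrepresentations of a fixed dimension vector in a representation of a quiver. Let $V$ be the total space of this representation, $n=\dim V$, and $B\subset\End V$ the image of the path algebra. Let $m$ be the total dimension of the subrepresentations; we may assume $m\ge1$. Then $Z$ is open and closed in the projective variety $Y$ of all $m$-dimensional $B$-submodules of $V$.

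Fix $x\in X$, put $\O=\O_{X,x}$, and let $z$ be a uniformizer. Consider the order
$$
\Lambda_0:=B\otimes\O+z\,M_n(\O)\ \subset\ M_n(\O).
$$
It is a free $\O$-module of rank $n^2$. Put $k=\max\{n^2,3\}$, and choose module generators $a_1,\dots,a_k$. Let $r=kn$ and $\Lambda=M_k(\Lambda_0)\subset M_r(\O)$.

The $\O$-algebra $\Lambda$ is generated by the two elements
$$
\alpha'=\sum_iiE_{ii},\qquad
\beta'=\sum_i(E_{i,i+1}+E_{i+1,i})+\sum_ia_iE_{ii}.
$$
Indeed, the idempotents $E_{ii}$ are polynomials in $\alpha'$. The products $E_{ii}\beta'E_{jj}$ then give the elements $E_{i,i\pm1}$ and $a_iE_{ii}$.

\subsubsection*{The special fibre}
Let $E=\O_X^r$, and trivialize $\G$ near $x$. For large $\ell$, the bundle $\G(-2x)$ is globally generated with vanishing $H^1$. The Higgs fields with
$$
\phi\equiv(\alpha',\beta',0,\dots,0)\pmod{z^2}
$$
therefore form a non-empty affine space, and they take all values at each point $y\ne x$. Since $r\ge3$, the dimension count above shows that a general one is simple at every $y\ne x$. Fix such a $\phi$. As $z^2M_r(\O)\subset z\Lambda$, we have $\mathscr A_x\subset\Lambda$ and $\mathscr A_x+z\Lambda=\Lambda$. Nakayama's lemma gives $\mathscr A_x=\Lambda$.

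Any $\Lambda$-stable lattice can be multiplied by a unique power of $z$ so that it lies in $\O^r$ but not in $z\O^r$. It then contains $z\O^r$, because $\Lambda\supset zM_r(\O)$. Hence it is the preimage of a non-zero $M_k(B)$-submodule of $\C^r=\C^k\otimes V$. These submodules are the spaces $\C^k\otimes U$, with $U\ne0$ a $B$-submodule of $V$.

Let $E_U\subset E$ be the corresponding elementary modification at $x$. We conclude that every pair with the same traces as $(E,\phi)$ is of the form $E_U\otimes N$, for a unique $U$ and a unique $N\in\Pic X$. Its degree is $k\dim U-r+r\deg N$.

Take $d=km-r$. Since $1\le\dim U\le n$, the degree equals $d$ exactly when $\dim U=m$ and $\deg N=0$. The universal elementary modification, tensored with a Poincar\'e bundle, thus defines a bijective morphism from $Y\times\Pic^0X$ onto a fibre of $h$. Restricting it to $Z\times\Pic^0X$ proves ii). \qed

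\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah, R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{BNR} A. Beauville, M.~S. Narasimhan, S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989), 169--179.

\bibitem{BS} M. Bhargava, A. Shankar, \emph{Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves}, Ann. of Math. \textbf{181} (2015), 191--242.

\bibitem{GGN} G. Gallego, O. Garc\'{\i}a-Prada, M.~S. Narasimhan, \emph{Higgs bundles twisted by a vector bundle}, arXiv:2105.05543.

\bibitem{GK} P.~B. Gothen, A.~D. King, \emph{Homological algebra of twisted quiver bundles}, J. London Math. Soc. \textbf{71} (2005), 85--99.

\bibitem{Hi} N. Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. \textbf{54} (1987), 91--114.

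\bibitem{Ni} N. Nitsure, \emph{Moduli space of semistable pairs on a curve}, Proc. London Math. Soc. \textbf{62} (1991), 275--300.

\bibitem{Pr} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem{Ra} Yu.~P. Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Math. USSR Izv. \textbf{8} (1974), 727--760.

\bibitem{Re} M. Reineke, \emph{Every projective variety is a quiver Grassmannian}, Algebr. Represent. Theory \textbf{16} (2013), 1313--1314.

\bibitem{Sch} A.~H.~W. Schmitt, \emph{Framed Hitchin pairs}, Rev. Roumaine Math. Pures Appl. \textbf{45} (2000), 681--711.

\bibitem{Sh} S.~S. Shatz, \emph{The decomposition and specialization of algebraic families of vector bundles}, Compositio Math. \textbf{35} (1977), 163--187.

\bibitem{Wa} C. Walter, \emph{Components of the stack of torsion-free sheaves of rank $2$ on ruled surfaces}, Math. Ann. \textbf{301} (1995), 699--715.

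\end{thebibliography}

\end{document}
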